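\documentclass[12pt]{amsart}
\usepackage{geometry}
\usepackage{amsmath,amsfonts,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{question}{Question}
\theoremstyle{definition}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\Fr}{\operatorname{Fr}}
\newcommand{\Int}{\operatorname{Int}}
\newcommand{\inte}{\operatorname{int}}
\newcommand{\id}{\operatorname{id}}

\begin{document}
\title[$\cZ$-compactifications without pseudo-collars]{A short construction of $\cZ$-compactifiable manifolds which are not pseudo-collarable}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A short proof is given of Gu's theorem that, in every dimension $m\geq4$, some $\cZ$-compactifiable manifold with noncompact boundary is not pseudo-collarable. Attaching one $2$-handle leads to open examples in the same dimensions.
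\end{abstract}
\maketitle

\section{Introduction}

A manifold is \emph{completable} when it can be obtained from a compact manifold by deleting a closed subset of the boundary. In high dimensions such manifolds were characterized by Siebenmann \cite{Sie65} when the boundary is compact, and by Gu and Guilbault \cite{GG20} in general. Completability forces a stability condition on fundamental groups at infinity, which fails in natural examples such as those of Davis \cite{Dav83}. Two weaker notions accommodate these examples.

The first is due to Guilbault \cite{Gui00}. A clean neighborhood of infinity $N$ is a \emph{homotopy collar} if the inclusion $\Fr N\hookrightarrow N$ is a homotopy equivalence. A manifold is \emph{pseudo-collarable} if each of its compact subsets is disjoint from some homotopy collar. This property was characterized in dimensions at least six in \cite{GT06} and \cite{Gu20}.

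The second goes back to Chapman and Siebenmann \cite{CS76}. A compactification $\widehat Y=Y\sqcup Z$ is a \emph{$\cZ$-compactification} if $U\setminus Z\hookrightarrow U$ is a homotopy equivalence whenever $U\subseteq\widehat Y$ is open. The following was asked for open manifolds in \cite{GT03}, and for manifolds with boundary in \cite{Gu20}.

\begin{question}\label{q}
Must a manifold with a $\cZ$-compactification be pseudo-collarable?
\end{question}

Gu showed that the answer is no. Our purpose is to give a simpler proof of his theorem.

\begin{theorem}[Gu \cite{Gu22}]\label{main}
For every $m\geq4$ there is a $\cZ$-compactifiable $m$-manifold with noncompact boundary which is not pseudo-collarable.
\end{theorem}

The $4$-dimensional example in \cite{Gu22} is the product of a ray with a contractible open $3$-manifold due to Bing. Its end is described by the groups of a sequence of knots, built by twisted Whitehead doubling and connected sum. Most of the work goes into proving that these groups are hypoabelian, that is, have no nontrivial perfect subgroups. This uses fibered knots, a theorem of Howie on amalgams, and a Reidemeister--Schreier analysis of the derived series of a satellite. The characterization in \cite{Gu20} then finishes the proof.

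We keep the product with a ray, an idea that Gu credits to Guilbault, and the passage to higher dimensions by crossing with a closed manifold. We change the $3$-manifold and ask much less of its groups: at each stage, \emph{one} curve has to survive in \emph{one} solvable quotient. These quotients come from iterating a single computation with the trefoil relation $xyx=yxy$, and they contradict Poincar\'e duality for a pair of nested homotopy collars. We need neither inverse sequences of groups nor a characterization theorem, and we do not prove that any knot group is hypoabelian.

Several ingredients have earlier sources. The duality argument in Lemma \ref{duality} is the known one from \cite[Theorem 2.5]{GT03} and \cite{Gu20}; we include it in full. Our $3$-manifold is a union of solid tori in the manner of Whitehead \cite{Whi35} and McMillan \cite{McM62}. Obstructing pseudo-collars by a chain of elements, each a commutator involving its predecessor, is an idea of Guilbault and Tinsley \cite{GT03}. The effect of satellite operations on the derived series was studied by Cochran \cite{Coc04}. The homomorphism in Lemma \ref{wreath} is the affine representation of Burde \cite{Bur67} and de Rham \cite{dR67}, placed inside a wreath product, a classical device for embedding solvable groups \cite{NN59}.

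A small modification also treats the original form of Question \ref{q}.

\begin{theorem}\label{open}
For every $m\geq4$ there is a $\cZ$-compactifiable open $m$-manifold which is not pseudo-collarable.
\end{theorem}

\begin{remark}
For $m\geq6$, Theorem \ref{open} is due to Gu \cite{Gu26}, who compactifies the manifolds of \cite{GT03} using handle cancellation and an inverse limit. We know of no earlier examples for $m=4,5$.
\end{remark}

The paper is arranged as follows. Section \ref{conventions} fixes notation, and Section \ref{collars} contains the duality lemma. Theorem \ref{main} is proved in Section \ref{examples}: we compactify in \S\ref{compactify}, construct the $3$-manifold and the solvable quotients in \S\ref{quotients}, and conclude in \S\ref{conclude}. Section \ref{openexamples}, which is not needed for Theorem \ref{main}, proves Theorem \ref{open}.

\section{Conventions and notations}\label{conventions}

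We use the terminology of \cite{Gu22}. The manifold interior and boundary are written $\inte$ and $\partial$; the point-set interior and frontier are written $\Int$ and $\Fr$. A \emph{clean neighborhood of infinity} in $M$ is a codimension $0$ submanifold $N$, closed as a subset, such that $\overline{M\setminus N}$ is compact and $\Fr N$ is a properly embedded locally flat submanifold of codimension one. We put $\partial_MN=N\cap\partial M$. Our examples are PL, but their neighborhoods of infinity are not required to be.

Whether a homomorphism kills a loop, or sends it to an element of infinite order, depends only on the free homotopy class of the loop. We omit base points in such statements.

We recognize $\cZ$-compactifications by the following standard criterion.

\begin{lemma}\label{criterion}
Let $\widehat Y$ be a compact metric space and $Y\subseteq\widehat Y$ an open subset. Suppose that $H\colon\widehat Y\times[0,1]\to\widehat Y$ is a homotopy with $H_0=\id$ and $H_t(\widehat Y)\subseteq Y$ for $t>0$. Then $\widehat Y\times Q$ is a $\cZ$-compactification of $Y\times Q$ for every closed manifold $Q$.\footnote{Some authors require a $\cZ$-compactification to be an ANR. When $Y$ is a manifold, this follows from the homotopy $H$ and Hanner's domination theorem \cite{Han51}.}
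\end{lemma}

\begin{proof}
Replacing $H_t$ by $H_t\times\id_Q$, we may assume $Q$ is a point. Clearly $Y$ is dense. Given an open set $U$ and $z\in U$, let $\tau(z)>0$ be half the distance from $(z,0)$ to the closed set $H^{-1}(\widehat Y\setminus U)\cup(\widehat Y\times\{1\})$. The homotopy $(z,t)\mapsto H(z,t\tau(z))$ preserves both $U$ and $U\cap Y$. It starts at the identity and ends at a map $U\to U\cap Y$, which is therefore a homotopy inverse of the inclusion.
\end{proof}

\section{Homotopy collars and solvable groups}\label{collars}

We use Poincar\'e--Lefschetz duality in the following form (see \cite[\S3.3]{Hat02}). Let $Y$ be an orientable $m$-manifold, possibly noncompact, whose boundary is the union of two codimension $0$ submanifolds $F$ and $D$ with $F\cap D=\partial F=\partial D$. Then $H_k(Y,D;\mathbb Z)\cong H_c^{m-k}(Y,F;\mathbb Z)$.

\begin{lemma}\label{duality}
Let $N$ and $N'\subseteq\Int N$ be homotopy collars in an $m$-manifold $M$, and put $B=\partial_MN\cup N'$. If a loop in $B$ is null-homotopic in $N$, then every homomorphism from $\pi_1(B)$ to a solvable group kills it.
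\end{lemma}

\begin{proof}
A perfect group has trivial image in any solvable group, so it suffices to show that the kernel of $\pi_1(B)\to\pi_1(N)$ is perfect, for any base point.

The compact manifold $C=N\setminus\Int N'$ has boundary $F\cup D$, where
\[
F=\Fr N,\qquad D=(C\cap\partial M)\cup\Fr N',\qquad F\cap D=\partial F=\partial D.
\]
Since $N'$ is a homotopy collar, it strongly deformation retracts onto $\Fr N'$. Hence the pair $(N,B)$ deformation retracts onto $(C,D)$, and we may consider $\pi_1(D)\to\pi_1(C)$ instead. Since $N$ is also a homotopy collar, $F\hookrightarrow C$ is a homotopy equivalence, so $C$ strongly deformation retracts onto $F$.

Let $\widetilde C$ be the universal cover of the component of $C$ containing the base point, and let $\widetilde F$ and $\widetilde D$ be the preimages of $F$ and $D$. As $C$ is compact, the last deformation retraction lifts to a proper one. Thus
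\[
H_2(\widetilde C,\widetilde D)\cong H_c^{m-2}(\widetilde C,\widetilde F)=0 .
\]
Together with $H_1(\widetilde C)=0$, this gives $H_1(\widetilde D)=0$. The kernel of $\pi_1(D)\to\pi_1(C)$ is the fundamental group of a component of $\widetilde D$, so it is perfect.
\end{proof}

\section{The examples with noncompact boundary}\label{examples}

\subsection{$\cZ$-compactification of $W\times[0,\infty)$}\label{compactify}

The next statement is from \cite{Gu22}, where it is deduced from a criterion of Bestvina and Mess. We give a formula instead.

\begin{proposition}\label{onepoint}
Let $W$ be a contractible open manifold and $X=W\times[0,\infty)$. Then the one-point compactification $\widehat X=X\cup\{\infty\}$ admits a homotopy $H$ with $H_0=\id$ and $H_t(\widehat X)\subseteq X$ for $t>0$.
\end{proposition}

\begin{proof}
Choose a contraction $c_t$ of $W$, with $c_0=\id$ and $c_1\equiv w_0$, and a proper map $p\colon W\to[0,\infty)$. The function $r(w,u)=p(w)+u$ is proper on $X$; put $r(\infty)=\infty$. For $0<t\leq1$ and a point $z=(w,u)$ or $z=\infty$, write $R=1/t$ and $\theta=r(z)-R$, and set
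\[
H_t(z)=\begin{cases}
z, & \theta\leq0,\\
\bigl(w,(1-\theta)u+\theta R\bigr), & 0\leq\theta\leq1,\\
\bigl(c_{\theta-1}(w),R\bigr), & 1\leq\theta\leq2,\\
(w_0,R), & 2\leq\theta\leq\infty.
\end{cases}
\]
The formulas agree on overlaps and define a map $\widehat X\times(0,1]\to X$. Put $H_0=\id$. If $z\in X$, then $H_t$ is the identity near $z$ for all small $t$, so $H$ is continuous at $(z,0)$. It is continuous at $(\infty,0)$ because $r(H_t(z))\geq\min\{r(z),1/t\}$.
\end{proof}

\subsection{The manifold $W$ and its solvable quotients}\label{quotients}

Let $K\subset S^3$ be a trefoil. Its group has the Wirtinger presentation
\[
\Gamma=\pi_1(S^3\setminus K)=\langle x,y\mid xyx=yxy\rangle ,
\]
in which $x$ and $y$ are meridians having linking number $1$ with $K$ \cite[Chapter 3]{Rol76}. Let $\ell\in\Gamma$ be the preferred longitude paired with $x$. It commutes with $x$ and lies in $[\Gamma,\Gamma]$.

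All the algebra we need is in the following lemma.

\begin{lemma}\label{wreath}
Let $s$ be an element of infinite order in a solvable group $S$. Then there are a solvable group $S'\supseteq S$ and a homomorphism $\phi\colon\Gamma\to S'$ such that $\phi(x)=s$, $\phi(\ell)=1$, and $\phi(yx^{-1})$ has infinite order.
\end{lemma}

\begin{proof}
Let $S$ act on the additive group $\mathbb C^S$ of functions $S\to\mathbb C$ by $(g\cdot f)(g')=f(g^{-1}g')$. The group $S'=\mathbb C^S\rtimes S$ is solvable and contains $S$ as the set of pairs $(0,g)$. Put $\omega=e^{\pi i/3}$, so that $1+\omega^2=\omega$. Define $f\in\mathbb C^S$ by $f(s^n)=\omega^{-n}$ for $n\in\mathbb Z$, and $f=0$ outside $\langle s\rangle$. Then $s\cdot f=\omega f$. The elements $a=(0,s)$ and $b=(f,s)$ satisfy
\[
aba=(\omega f,s^3)=(f+\omega^2f,s^3)=bab ,
\]
so $x\mapsto a$, $y\mapsto b$ defines a homomorphism $\phi$. The element $\phi(yx^{-1})=(f,1)$ has infinite order. Finally, $\phi(\Gamma)\subseteq\mathbb Cf\rtimes\langle s\rangle$ and $\ell\in[\Gamma,\Gamma]$, so $\phi(\ell)=(kf,1)$ for some $k\in\mathbb C$. This element commutes with $a$, whence $\omega k=k$ and $k=0$.
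\end{proof}

Now we build $W$. Choose an oriented knot $J\subset S^3\setminus K$ in the free homotopy class of $yx^{-1}$. Changing a crossing of $J$ with itself is a homotopy in $S^3\setminus K$, so we may take $J$ to be unknotted in $S^3$. Choose disjoint tubular neighborhoods of $K$ and $J$. Let $T'$ be the first, and let $T$ be the closure of the complement of the second. Then $T$ and $T'$ are solid tori with $T'\subset\inte T$. Since $J$ and $K$ have linking number zero, the inclusion $T'\hookrightarrow T$ is null-homotopic.

Let $\mu',\lambda'\subset\partial T'$ be a meridian and a longitude representing $x$ and $\ell$. Let $\mu\subset\partial T$ be the preferred longitude of $J$, and $\lambda\subset\partial T$ a meridian of $J$. Thus $\mu$ is a meridian and $\lambda$ a longitude of the solid torus $T$. By construction,
\begin{equation}\label{curves}
\text{in $S^3\setminus K$, the loop $\lambda$ is null-homotopic and $\mu$ is freely homotopic to $yx^{-1}$.}
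\end{equation}
Choose a PL homeomorphism $e\colon T\to T'$ taking the oriented curves $\mu,\lambda$ to $\mu',\lambda'$, and let $W$ be the direct limit of $T\xrightarrow{e}T\xrightarrow{e}\cdots$. So $W$ is an open $3$-manifold, the union of solid tori $T_0\subset T_1\subset\cdots$ with meridians $\mu_j$ and longitudes $\lambda_j$, and for each $j\geq0$ we have an identification
\begin{equation}\label{stage}
(T_{j+1},T_j;\ \mu_{j+1},\lambda_{j+1},\mu_j,\lambda_j)\cong(T,T';\ \mu,\lambda,\mu',\lambda').
\end{equation}
Each compact subset of $W$ lies in some $T_j$, which contracts in $T_{j+1}$. Hence all homotopy groups of $W$ vanish, and $W$ is contractible.

Let
\[
P_j=(W\setminus\inte T_0)\big/(W\setminus\inte T_{j+1}),
\]
and denote the collapsed point by $*$.

\begin{proposition}\label{survive}
For each $j\geq0$ there is a homomorphism $\sigma_j$ from $\pi_1(P_j)$ to a solvable group with $\sigma_j(\mu_j)\neq1$.
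\end{proposition}

\begin{proof}
Put $Y_j=T_j\setminus\inte T_0$, so that $Y_0=\partial T_0$. We first construct solvable groups $S_j$ and homomorphisms $\rho_j\colon\pi_1(Y_j)\to S_j$ which kill $\lambda_j$ and send $\mu_j$ to an element of infinite order. Take $S_0=\mathbb Z$, with $\rho_0$ sending $\mu_0$ to a generator and killing $\lambda_0$.

Suppose $\rho_j$ is given. Place the base point at $\mu_j\cap\lambda_j$ and put $s=\rho_j(\mu_j)$. Let $\phi$ be any homomorphism from $\Gamma$ to a group containing $S_j$, with $\phi(x)=s$ and $\phi(\ell)=1$. By \eqref{stage}, $Y_{j+1}$ is the union of $Y_j$ and a copy of $T\setminus\inte T'\subset S^3\setminus K$, glued along the torus $\partial T_j$. On the fundamental group of this torus, $\rho_j$ and $\phi$ agree. By van Kampen's theorem they combine to a homomorphism $\rho_j*\phi$ on $\pi_1(Y_{j+1})$. By \eqref{curves},
\begin{equation}\label{extend}
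\text{$\rho_j*\phi$ kills $\lambda_{j+1}$ and sends $\mu_{j+1}$ to a conjugate of $\phi(yx^{-1})$.}
\end{equation}
Taking $\phi$ from Lemma \ref{wreath} and putting $\rho_{j+1}=\rho_j*\phi$ completes the induction.

Now apply \eqref{extend} to the abelian homomorphism $\phi\colon\Gamma\to S_j$ given by $x,y\mapsto s$. This time $\rho_j*\phi$ kills both $\lambda_{j+1}$ and $\mu_{j+1}$. It therefore descends to a homomorphism $\sigma_j$ on the fundamental group of $Y_{j+1}/\partial T_{j+1}=P_j$, and $\sigma_j(\mu_j)=s\neq1$.
\end{proof}

\subsection{Examples in every dimension $m\geq4$}\label{conclude}

Let $X=W\times[0,\infty)$, and identify $\partial X$ with $W$. Let $\Delta_j\subset T_j$ be a meridian disk bounded by $\mu_j$. For $j\geq1$ put
\[
A_j=T_j\times[0,j],\qquad \delta_j=(\mu_j\times[0,j])\cup(\Delta_j\times\{j\}).
\]
Then $\delta_j\subseteq\Fr A_j$ is a disk bounded by $\mu_j\subset\partial X$, and any given compact subset of $X$ misses $\delta_j$ once $j$ is large. Let $Q$ be the torus of dimension $m-4$, which is a point if $m=4$, and fix $q\in Q$.

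\begin{proof}[Proof of Theorem \ref{main}]
The $m$-manifold $M=X\times Q$ has noncompact boundary $W\times Q$. It is $\cZ$-compactifiable by Proposition \ref{onepoint} and Lemma \ref{criterion}.

Suppose that $M$ is pseudo-collarable. Choose a homotopy collar $N$ missing the compact set $T_0\times Q\subset\partial M$. Next choose $j$ so that $\delta_j\times\{q\}\subset N$. Finally choose a homotopy collar $N'\subseteq\Int N$ missing $A_{j+1}\times Q$. The loop $\gamma=\mu_j\times\{q\}$ lies in $B=\partial_MN\cup N'$ and bounds a disk in $N$.

Define $g\colon B\to P_j$ as follows. On $\partial_MN\subseteq(W\setminus T_0)\times Q$, project to $W\setminus T_0$ and apply the quotient map. On $N'$, let $g$ be constant with value $*$. These two closed subsets of $B$ meet inside $(W\setminus T_{j+1})\times Q$, where both rules give $*$. So $g$ is continuous, and it takes $\gamma$ to $\mu_j$. By Proposition \ref{survive}, $\sigma_j\circ g_\#$ is a homomorphism from $\pi_1(B)$ to a solvable group which does not kill $\gamma$. This contradicts Lemma \ref{duality}.
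\end{proof}

\section{Open examples}\label{openexamples}

We keep the notation of Section \ref{examples}. Attach a $2$-handle $h$ to $X$ along $T_0\subset\partial X$ with framing $\lambda_0$, and call the result $X'$. Thus $\partial X'$ is the union of $W\setminus\inte T_0$ and a solid torus with meridian $\lambda_0$. Add an external collar to form
\[
\overline V=X'\cup(\partial X'\times[-1,0]),\qquad V=\inte\overline V=X'\cup(\partial X'\times(-1,0]).
\]

\begin{proof}[Proof of Theorem \ref{open}]
We show that the open $m$-manifold $M=V\times Q$ has the required properties.

In the proof of Proposition \ref{onepoint}, choose $p$ to vanish on $T_0$. Then $H$ fixes $T_0\subset\partial X$, so it extends by the identity over $h$. Since $\overline V$ is homeomorphic to $X'$, the one-point compactification $\widehat V$ of $\overline V$ has a homotopy $H'$ with $H'_0=\id$ and $H'_t(\widehat V)\subseteq\overline V$ for $t>0$. Let $G_t\colon\overline V\to\overline V$ be the identity on $X'$ and send a point $(z,u)$ of the collar to $(z,\max\{u,t-1\})$. This homotopy is proper, so it extends over $\widehat V$. The composite $G_t\circ H'_t$ is the identity for $t=0$ and has image in $V$ for $t>0$. By Lemma \ref{criterion}, $M$ is $\cZ$-compactifiable.

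Put $P'_j=\partial X'/(W\setminus\inte T_{j+1})$. Its fundamental group is obtained from $\pi_1(P_j)$ by killing $\lambda_0$. The homomorphism $\sigma_j$ constructed in Proposition \ref{survive} extends $\rho_0$, so it kills $\lambda_0$ and descends to $\sigma'_j$ on $\pi_1(P'_j)$, with $\sigma'_j(\mu_j)\neq1$.

Suppose that $M$ is pseudo-collarable, and let $N$ be a homotopy collar. Under the projection $M\to V\to X'$, the compact set $\overline{M\setminus N}$ has image missing some $\delta_j$. Hence $N$ contains $\bigl(\delta_j\cup(\mu_j\times(-1,0])\bigr)\times\{q\}$. Choose a homotopy collar $N'\subseteq\Int N$ missing $(h\cup A_{j+1})\times Q$. For $u$ close to $-1$, the loop $\gamma=\mu_j\times\{u\}\times\{q\}$ lies in $N'$ and bounds a disk in $N$.

Map $V\setminus(h\cup A_{j+1})$ to $P'_j$ by sending $X\setminus A_{j+1}$ to $*$, and by using the projection to $\partial X'$ followed by the quotient map on the collar. The two rules agree on their common domain $W\setminus T_{j+1}$. Composing with the projection $M\to V$ gives a map $g\colon N'\to P'_j$ taking $\gamma$ to $\mu_j$. Then $\sigma'_j\circ g_\#$ does not kill $\gamma$, contrary to Lemma \ref{duality}.
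\end{proof}

\end{document}
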